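\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\var}{\operatorname{var}}
\newcommand{\occ}{\operatorname{occ}}
\newcommand{\vv}{{\cal V}}
\newcommand{\DS}{{\sf DS}}
\newcommand{\w}[1]{\mathbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}{Question}
\newtheorem{claim}{Claim}

\begin{document}

\title{Strongly non-finitely based semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in a finitely based finite semigroup either every regular $\cal D$-class is a subsemigroup or every local submonoid is a union of groups. Equivalently, no variety generated by a finitely based finite semigroup contains both the five-element Brandt semigroup $B_2$ and the three-element monoid $\{1,a,0\}$ with $a^2=0$.

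For finite aperiodic semigroups whose varieties contain $B_2$, we show that this is the only obstruction to lying in such a variety. As an application, we find that the least order of a strongly non-finitely based semigroup which is not inherently non-finitely based is seven. We also find a strongly non-finitely based completely $0$-simple semigroup.
\end{abstract}

\section{Introduction}

An {\em identity basis} of a semigroup $S$ is a set of identities of $S$ from which all its other identities follow. We call $S$ {\em finitely based} (FB) if it has a finite identity basis and {\em non-finitely based} (NFB) if it has none. The variety generated by $S$ is denoted by $\var S$.

The first two finite NFB semigroups were found by Perkins \cite{P}. One is the monoid $B_2^1$ obtained by adjoining an identity element to the Brandt semigroup $B_2$, which consists of the four $2\times2$ matrix units and the zero matrix. The other has the form $S(W)$. Here $W$ is a set of words, and $S(W)$ consists of the subwords of words in $W$ and a zero. The product of two subwords is their concatenation if this is again such a subword, and zero otherwise. For instance, $S(\{a\})=\{1,a,0\}$ with $a^2=0$.

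An NFB finite semigroup can often be embedded in an FB one. Jackson and O.~Sapir \cite{JS} built increasing chains of monoids $S(W)$ whose members are alternately FB and NFB. In \cite{OS}, O.~Sapir developed a method for finding finite bases and obtained such a chain among the direct products of monoids $S(W)$ with a fixed five-element monoid. It is natural to ask when such alternation must stop. Following \cite{Vsur}, a finite semigroup is {\em strongly non-finitely based} (SNFB) if it lies in no variety generated by an FB finite semigroup.

\begin{question}\label{q}
Which finite semigroups are strongly non-finitely based?
\end{question}

The classical source of examples is the work of M.~Sapir \cite{MS1,MS2}. A finite semigroup is {\em inherently non-finitely based} (INFB) if it lies in no locally finite FB variety. Every INFB semigroup is SNFB. M.~Sapir proved that $B_2^1$ is INFB and described all INFB finite semigroups. By his description, whether $S$ is INFB depends only on its {\em local submonoids} $eSe$, where $e$ is an idempotent. Whether an SNFB semigroup can fail to be INFB was unknown until Gusev, O.~Sapir and Volkov \cite{GSV} found a $42$-element example. Their monoid belongs to the class $\DS$ of finite semigroups in which every regular $\cal D$-class is a subsemigroup.

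In this article we study Question \ref{q} outside $\DS$, that is, for the finite semigroups whose varieties contain $B_2$. Our main result (Theorem \ref{main}) is a necessary condition for the finite basis property that applies to all finite semigroups:

\begin{quote}
{\em If a finite semigroup is finitely based, then it belongs to $\DS$ or all its local submonoids are unions of groups. Equivalently, $B_2\times S(\{a\})$ is SNFB.}
\end{quote}

Both factors are FB and both lie in $\var B_2^1$. So, for finitely generated varieties, the monoid $B_2^1$ in M.~Sapir's theorem can be replaced by two much weaker semigroups. The theorem also shows that a direct product of two FB semigroups can be SNFB, and that the SNFB property is not determined by local submonoids.

Section 3 describes the method, and sections 4 and 5 contain the proof. Section 4 adapts the argument of \cite{GSV} to walks in graphs of large girth. The closest predecessor of section 5 is the work of Almeida and Azevedo \cite{AA}. They showed that the categories dividing the members of a pseudovariety of commutative monoids of finite index greater than one have no finite basis of pseudoidentities. Our task differs in that the identities must hold in an unknown finite semigroup.

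In section 6 we prove a converse. It answers Question \ref{q} for all aperiodic semigroups outside $\DS$: {\em such a semigroup is SNFB if and only if one of its local submonoids contains a non-idempotent element} (Theorem \ref{char}). The converse also covers many semigroups with nilpotent subgroups. We do not settle Question \ref{q} inside $\DS$ or for arbitrary subgroups.

In section 7 we show that the least order of an SNFB semigroup which is not INFB is seven. We also exhibit an SNFB completely $0$-simple semigroup, which shows that the converse needs some restriction on subgroups.

\section{Preliminaries}

Words are written in bold, and $\occ_{\w u}(x)$ is the number of occurrences of a variable $x$ in $\w u$. If this number is one, then $x$ is {\em linear} in $\w u$. The {\em restriction} of a word or an identity to a set of variables is obtained by erasing all other variables. We write $T\models\w u\approx\w v$ if $T$ satisfies this identity. Unless we work with monoid varieties, a {\em substitution} maps variables to non-empty words. An {\em assignment} maps them to elements of a semigroup.

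For a finite semigroup $T$ we fix an integer $\omega>1$ such that $s^\omega$ is idempotent for all $s\in T$. The {\em index} of $s$ is the least $m\ge1$ with $s^m=s^{m+\omega}$. Thus $T$ is {\em completely regular} (a union of groups) exactly when all its elements have index one. A completely regular semigroup is {\em orthodox} if its idempotents form a subsemigroup. A finite semigroup is {\em aperiodic} if its subgroups are trivial.

The {\em local index} of $T$ is the largest index of an element of a local submonoid of $T$.

\begin{fact}\label{Sa}
A finite semigroup $T$ has local index greater than one if and only if $S(\{a\})\in\var T$.
\end{fact}

\begin{proof}
If $s\in eTe$ has index greater than one, then $S(\{a\})$ is a homomorphic image of $\{e,s,s^2,\dots\}$. If there is no such element, then $T$ satisfies $(y^\omega xy^\omega)^{\omega+1}\approx y^\omega xy^\omega$, which fails in $S(\{a\})$.
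\end{proof}

The next statement is standard; see \cite[Section 8.1]{Alm}.

\begin{fact}\label{DS}
For a finite semigroup $T$ the following are equivalent:

(i) $T\in\DS$;

(ii) $B_2\notin\var T$;

(iii) for all $s,t\in T$, every idempotent in $T^1sT^1\cap T^1tT^1$ lies in $T^1stT^1$.

If $T$ is a monoid, these are also equivalent to $B_2^1\notin\var T$.
\end{fact}

\begin{lemma}\label{sapir} \cite{MS1,MS2}
The monoid $B_2^1$ is INFB. A finite semigroup is INFB if and only if one of its local submonoids is INFB.
\end{lemma}

Unless stated otherwise, graphs are finite and directed. We regard their edges as variables, so that directed walks are words. There is an empty walk at each vertex. Two walks are {\em coterminal} if they have the same initial vertex and the same terminal vertex.

The following two results are used only in sections 6 and 7.

\begin{lemma}\label{rasin} \cite{R}
Every finite orthodox completely regular semigroup is FB.
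\end{lemma}

\begin{lemma}\label{local} \cite{JSz}
Let $\vv$ be a monoid variety which is generated by a finite orthodox completely regular monoid and contains the two-element semilattice. Then $\vv$ is local in the sense of \cite{Ti}.
\end{lemma}

Locality means the following. Let $\Pi$ be an identity basis of $\vv$, and let two coterminal walks form an identity of $\vv$. Then one walk can be turned into the other by a sequence of steps, each of which replaces a subwalk $\w p(\w c_1,\dots,\w c_j)$ by $\w q(\w c_1,\dots,\w c_j)$. Here $\w p\approx\w q$ or $\w q\approx\w p$ belongs to $\Pi$, and $\w c_1,\dots,\w c_j$ are closed walks, possibly empty, at a common vertex.

\section{A method for proving that a semigroup is strongly non-finitely based}

Let $T$ be a finite semigroup. We say that a set of words $\cal C$ is {\em $k$-closed} if
\[
\w A\,\Theta(\w s)\,\w B\in{\cal C}\quad\hbox{implies}\quad \w A\,\Theta(\w s')\,\w B\in{\cal C}
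\]
for every identity $\w s\approx\w s'$ of $T$ in at most $k$ variables, every substitution $\Theta$, and all possibly empty words $\w A$ and $\w B$. We start from the usual syntactic test.

\begin{fact}\label{test}
Suppose that for every $k>1$ there are a $k$-closed set $\cal C$ and an identity $\w u\approx\w v$ of $T$ with $\w u\in\cal C$ and $\w v\notin\cal C$. Then $T$ is NFB.
\end{fact}

\begin{proof}
A derivation that starts at $\w u$ and uses only identities of $T$ in at most $k$ variables never leaves $\cal C$.
\end{proof}

Our sets $\cal C$ consist of walks. The next two lemmas contain all that we need in order to show that they are $k$-closed.

\begin{lemma}\label{walk}
Suppose that $B_2\in\var T$ and $T\models\w u\approx\w v$. If $\w u$ is a walk in a graph, then $\w v$ is a walk coterminal with $\w u$.
\end{lemma}

\begin{proof}
The two words contain the same variables because $B_2$ contains a two-element semilattice. Fix a vertex $c$, and let $\chi(c)=1$ and $\chi(p)=2$ for $p\ne c$. Assign to each edge from $p$ to $q$ the matrix unit $E_{\chi(p)\chi(q)}$.

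The value of $\w u$ is non-zero and records whether $\w u$ starts at $c$ and whether it ends at $c$. The word $\w v$ has the same value. So in $\w v$ an edge ending at $c$ can be followed only by an edge starting at $c$. Moreover, $\w v$ starts (ends) at $c$ exactly when $\w u$ does. This holds for every $c$.
\end{proof}

\begin{lemma}\label{count}
Suppose that $T$ has local index $m>1$ and $T\models\w u\approx\w v$.

(i) If $\occ_{\w u}(x)<m$, then $\occ_{\w v}(x)=\occ_{\w u}(x)$.

(ii) If some local submonoid of $T$ is not commutative, then $\w u$ and $\w v$ have the same linear variables in the same order.
\end{lemma}

\begin{proof}
(i) Take $s\in eTe$ of index $m$. Assign $s$ to $x$ and $e$ to all other variables. Each of $e,s,\dots,s^{m-1}$ occurs only once in the sequence $e,s,s^2,\dots$, and the statement follows.

(ii) The linear variables are the same by (i). If two of them changed order, then every local submonoid of $T$ would satisfy the restriction $xy\approx yx$.
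\end{proof}

To produce identities of $T$, we place an idempotent at each vertex. Given a graph $\Gamma$, let $\Gamma^\circ$ be obtained by adding a new loop $e_p$ at every vertex $p$. For a walk $\w w$ in $\Gamma^\circ$, let $\overline{\w w}$ be the walk in $\Gamma$ obtained by erasing the new loops. For a walk $\w u=x_1\dots x_l$ in $\Gamma$ through the vertices $p_0,\dots,p_l$, where $l\ge0$, put
\[
\widehat{\w u}=e_{p_0}^\omega x_1e_{p_1}^\omega x_2\dots x_le_{p_l}^\omega .
\]
When an assignment $\theta$ in $T$ is fixed, we write
\[
f_p=\theta(e_p)^\omega,\qquad [\w u]=\theta(\widehat{\w u}).
\]
Each $f_p$ is idempotent. Hence $[\w u\w v]=[\w u][\w v]$ whenever $\w u\w v$ is a walk, and $[\w u]\in f_pTf_q$ whenever $\w u$ goes from $p$ to $q$. In particular, $[\w u]$ lies in a local submonoid if $f_p=f_q$. This covers all closed walks, and in a large graph it covers some other walks as well.

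\section{Semigroups with a non-commutative local submonoid}

\begin{lemma}\label{graph}
For all $k,K>1$ there are a graph $\Gamma$ and closed walks $\w u_1,\dots,\w u_K$ at a common vertex such that:

(i) the underlying undirected graph of $\Gamma$ has no cycle of length at most $k$;

(ii) each $\w u_i$ contains every edge of $\Gamma$;

(iii) no subword of length two occurs twice in $\w u_1\dots\w u_K$.
\end{lemma}

\begin{proof}
The free group of rank $2K$ is residually finite. So it has a finite quotient in which no non-empty reduced word of length at most $k$ is trivial. Let $\Gamma$ be the Cayley graph of this quotient, with edges labelled by the residues modulo $2K$. Then $\Gamma$ is connected and satisfies (i). Every vertex has one incoming and one outgoing edge with each label.

For $1\le i\le K$ define a graph $\Lambda_i$ whose vertices are the edges of $\Gamma$. It has an arc from $x$ to $y$ if $xy$ is a walk and the label of $y$ minus the label of $x$ is $2i$ or $2i+1$. All in-degrees and out-degrees in $\Lambda_i$ are equal to two. The edges incident with any one vertex of $\Gamma$ lie in one weak component of $\Lambda_i$, so $\Lambda_i$ is weakly connected. Therefore $\Lambda_i$ has an Euler circuit.

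Fix an edge $x$ of $\Gamma$ and start each circuit at $x$. The vertices visited by the $i$th circuit spell a word $\w u_ix$, where $\w u_i$ is a closed walk in $\Gamma$ that begins with $x$ and satisfies (ii). The subwords of length two of $\w u_ix$ are the arcs of $\Lambda_i$, each taken once. Different graphs $\Lambda_i$ have no common arcs, and (iii) follows.
\end{proof}

The next lemma is a form of the locality of $\DS$ (compare \cite{JT}).

\begin{lemma}\label{group}
Let $T$ be a finite semigroup whose local submonoids belong to $\DS$. Let $\w u=\w u_1\dots\w u_K$, where $K>|T|$ and the $\w u_i$ are closed walks at a vertex $p$ of $\Gamma$, each containing every edge. Then $[\w u]=[\w u]^{\omega+1}$ under every assignment.
\end{lemma}

\begin{proof}
For a vertex $q$, let $M_q$ be the set of values $[\w c]$ of closed walks $\w c$ at $q$. This is a submonoid of $f_qTf_q$, so $M_q\in\DS$.

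Choose $i<j$ with $[\w u_1\dots\w u_i]=[\w u_1\dots\w u_j]$ and put $\w h=(\w u_{i+1}\dots\w u_j)^\omega$. Then $[\w h]$ is idempotent and $[\w u]\in M_p[\w h]M_p$. Call a walk $\w w$ {\em good} if $[\w h]=[\w a\w w\w b]$ for some closed walk $\w a\w w\w b$ at $p$. Every edge is good because it occurs in $\w h$.

\begin{claim}
If $\w w$ and $\w w'$ are good and $\w w\w w'$ is a walk, then $\w w\w w'$ is good.
\end{claim}

\begin{proof}
Let $q$ be the terminal vertex of $\w w$, and let $[\w h]=[\w a\w w\w b]=[\w a'\w w'\w b']$. The walks $\w c=\w b\w h\w a\w w$ and $\w c'=\w w'\w b'\w h\w a'$ are closed at $q$. From $[\w h]=[\w h]^3$ we get
\[
[\w c]^2=[\w c],\qquad [\w c]=[\w b\w a']\,[\w c']\,[\w w'\w b'\w a\w w],\qquad [\w h]=[\w a\w w]\,[\w c]\,[\w b].
\]
The first two equalities and Fact \ref{DS}(iii) give $[\w c]\in M_q[\w c\w c']M_q$. Since $\w c\w c'$ contains $\w w\w w'$, the third equality shows that $\w w\w w'$ is good.
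\end{proof}

Thus all closed walks at $p$ are good, which means that $[\w h]$ lies in the minimal ideal of $M_p$. So does $[\w u]$. The minimal ideal of a finite monoid is a union of groups, and the lemma follows.
\end{proof}

\begin{prop}\label{noncomm}
Let $T$ be a finite semigroup of local index greater than one with $B_2\in\var T$. If some local submonoid of $T$ is not commutative, then $T$ is NFB.
\end{prop}

\begin{proof}
If some local submonoid is not in $\DS$, then $T$ is NFB by Fact \ref{DS} and Lemma \ref{sapir}. So assume that they all belong to $\DS$.

Given $k>1$, apply Lemma \ref{graph} with $K=|T|+1$ and put $\w u=\w u_1\dots\w u_K$. Let $\cal C$ be the set of all walks $\w w$ in $\Gamma^\circ$ with $\overline{\w w}=\w u$. By Lemma \ref{group}, we have $T\models\widehat{\w u}\approx(\widehat{\w u})^{\omega+1}$. The left side lies in $\cal C$ and the right side does not. By Fact \ref{test}, it remains to show that $\cal C$ is $k$-closed.

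Let $\w w=\w A\Theta(\w s)\w B\in\cal C$ and $\w w'=\w A\Theta(\w s')\w B$, where $\w s\approx\w s'$ is an identity of $T$ in at most $k$ variables. By Lemma \ref{count},
\[
\w s=\w s_0t_1\w s_1\dots t_l\w s_l,\qquad \w s'=\w s'_0t_1\w s'_1\dots t_l\w s'_l,
\]
where the $t_i$ are linear and every variable in $\w s_i$ or $\w s'_i$ occurs at least twice in $\w s$. By Lemma \ref{walk}, $\w w'$ is a walk coterminal with $\w w$. Hence, for each $i$, the possibly empty walks $\Theta(\w s_i)$ and $\Theta(\w s'_i)$ are coterminal.

If $z$ occurs at least twice in $\w s$, then $\Theta(z)$ contains at most one edge of $\Gamma$, by Lemma \ref{graph}(iii). So the walks $\overline{\Theta(\w s_i)}$ and $\overline{\Theta(\w s'_i)}$ together use at most $k$ distinct edges. These edges form an oriented forest by Lemma \ref{graph}(i). Coterminal directed walks in an oriented forest coincide. Therefore $\overline{\w w'}=\overline{\w w}$, and $\w w'\in\cal C$.
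\end{proof}

\section{Semigroups with commutative local submonoids}

When the local submonoids are commutative, identities in few variables can rearrange long walks, and the preceding argument is not available. Instead we use a long cycle traversed exactly $m$ times, where $m$ is the local index. Many other cycles are attached to it. They prevent the $m$ traversals from being cut into a bounded number of repeated pieces.

\begin{prop}\label{comm}
Let $T$ be a finite semigroup of local index $m>1$ with $B_2\in\var T$. If all local submonoids of $T$ are commutative, then $T$ is NFB.
\end{prop}

\begin{proof}
Given $k>1$, put $n=k+2$ and $r=|T|+1$. The vertices of $\Gamma$ are the residues modulo $nr$. From each vertex $j$ there are a {\em heavy} edge $x_j$ to $j+1$ and a {\em light} edge $y_j$ to $j+n$. The light edges form $n$ disjoint cycles, one for each residue modulo $n$. Read from the vertex $j$, the light cycle through $j$ is
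\[
\w Y_j=y_jy_{j+n}\dots y_{j+(r-1)n}.
\]
For $0\le a<r$ put
\begin{align*}
\w R_a&=x_{an}x_{an+1}\dots x_{an+n-1},\\
\w R'_a&=x_{an}\w Y_{an+1}x_{an+1}\w Y_{an+2}\dots\w Y_{an+n-1}x_{an+n-1}.
\end{align*}
Both walks go from $an$ to $(a+1)n$. For $l\ge2$ put
\[
\w u_l=\w Y_0\,(\w R'_0\w R_1\dots\w R_{r-1})\,(\w R_0\w R_1\dots\w R_{r-1})^{l-1}.
\]
This is a closed walk at $0$ which contains each light edge once and each heavy edge $l$ times.

We first prove that $T\models\widehat{\w u}_m\approx\widehat{\w u}_{m+\omega}$. Fix an assignment. By hypothesis, the values of closed walks at a common vertex commute.

\begin{claim}\label{slide}
Let $0\le a<b<r$ and $\w E=\w R_{a+1}\dots\w R_{b-1}$. For every walk $\w D$ from $(b+1)n$ to $an$,
\[
[\w R'_a\w E\w R_b\ \w D\ \w R_a\w E\w R_b]=[\w R_a\w E\w R'_b\ \w D\ \w R_a\w E\w R_b].
\]
\end{claim}

\begin{proof}
Let $\w P,\w Z_1$ be walks from $p$ to $q$, and let $\w Q,\w Z_2$ be walks from $q$ to $p$. Commuting closed walks first at $q$ and then at $p$, we get
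\[
[\w Z_1(\w Z_2\w P)(\w Q\w P)]=[\w Z_1(\w Q\w P)(\w Z_2\w P)]=[(\w P\w Z_2)(\w Z_1\w Q)\w P].
\]
Thus
\begin{equation}\label{move}
[(\w Z_1\w Z_2)\,\w P\w Q\w P]=[\w P\,(\w Z_2\w Z_1)\,\w Q\w P].
\end{equation}

For $i=n-1,n-2,\dots,1$ in turn, we use (\ref{move}) to move the light cycle inserted at $p=an+i$ to the vertex $q=bn+i$. Write $\w Y_p=\w Z_1\w Z_2$ so that $\w Y_q=\w Z_2\w Z_1$, and put $\w P=x_px_{p+1}\dots x_{q-1}$. The cycles already moved are inserted after $q$, and those still to be moved are inserted before $p$. So $\w Y_p$ is immediately followed by $\w P$. A second copy of $\w P$ lies in the final factor $\w R_a\w E\w R_b$. Hence (\ref{move}) applies, with $\w Q$ the walk between the two copies.
\end{proof}

\begin{claim}\label{holds}
$[\w u_m]=[\w u_{m+\omega}]$.
\end{claim}

\begin{proof}
Since $r>|T|$, there are $0\le a<b<r$ with $f_{an}=f_{bn}$. Denote this idempotent by $f$. Put
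\[
\w P=\w R_0\dots\w R_{a-1},\qquad \w Q=\w R_a\w R_{a+1}\dots\w R_{r-1},\qquad \w Q'=\w R'_a\w R_{a+1}\dots\w R_{r-1}.
\]
Write $\w Y_0=\w Z_1\w Z_2$, where $\w Z_1$ consists of the first $a$ edges and so ends at $an$. For every $l\ge2$ we have
\begin{align*}
[\w u_l]&=[\w Z_1(\w Z_2\w P)(\w Q'\w P)(\w Q\w P)^{l-2}\w Q]\\
&=[(\w Z_1\w Q')(\w P\w Q)^{l-2}(\w P\w Z_2)(\w P\w Q)]\\
&=[\w Z_1]\,[(\w Q'\w P)(\w Q\w P)^{l-1}]\,[\w Z_2].
\end{align*}
The first equality is trivial if $a=0$, and otherwise follows from Claim \ref{slide} for the pair $0<a$. For the second, move $\w Z_2\w P$ past the other closed walks at $an$. For the third, exchange the closed walks $\w P\w Z_2$ and $\w P\w Q$ at $0$.

Put $g_l=[(\w Q'\w P)(\w Q\w P)^{l-1}]$. It suffices to show that $g_m=g_{m+\omega}$. We have $\w Q\w P=\w F\w G$, where
\[
\w F=\w R_a\dots\w R_{b-1},\qquad \w G=\w R_b\dots\w R_{r-1}\w R_0\dots\w R_{a-1}.
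\]
Obtain $\w F'$ from $\w F$ by replacing $\w R_a$ with $\w R'_a$, and $\w G'$ from $\w G$ by replacing $\w R_b$ with $\w R'_b$. Then $\w Q'\w P=\w F'\w G$, and Claim \ref{slide} gives $[\w F'\w G\w F\w G]=[\w F\w G'\w F\w G]$.

The four values $[\w F],[\w F'],[\w G],[\w G']$ lie in the commutative monoid $fTf$. Since $m\ge2$, we obtain
\[
g_m=[\w F']\,[\w F]^{m-1}[\w G]^m=[\w G']\,[\w G]^{m-1}[\w F]^m.
\]
Every element of $fTf$ has index at most $m$. So the first expression gives $g_m[\w G]^\omega=g_m$, and the second gives $g_m[\w F]^\omega=g_m$. Consequently,
$g_{m+\omega}=g_m[\w F]^\omega[\w G]^\omega=g_m$.
\end{proof}

Let $\cal C$ be the set of all closed walks at $0$ in $\Gamma^\circ$ which contain each light edge exactly once and each heavy edge exactly $m$ times.

\begin{claim}\label{closed}
The set $\cal C$ is $k$-closed.
\end{claim}

\begin{proof}
Let $\w w=\w A\Theta(\w s)\w B\in\cal C$ and $\w w'=\w A\Theta(\w s')\w B$, where $\w s\approx\w s'$ is an identity of $T$ in at most $k$ variables. By Lemmas \ref{walk} and \ref{count}, $\w w'$ is a closed walk at $0$ which contains each light edge once. A closed walk enters each vertex as often as it leaves it. Hence all heavy edges occur in $\w w'$ the same number of times. Suppose that this number is not $m$.

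Then each heavy edge $x_j$ occurs in $\Theta(z_j)$ for some variable $z_j$ with $\occ_{\w s}(z_j)\ne\occ_{\w s'}(z_j)$. By Lemma \ref{count}(i), $\occ_{\w s}(z_j)\ge m$. As $m>1$, the word $\Theta(z_j)$ contains no light edge. As $x_j$ occurs only $m$ times in $\w w$, it occurs once in $\Theta(z_j)$, and all its occurrences in $\w w$ come from occurrences of $z_j$ in $\w s$.

Call a vertex $j$ a {\em break} if $\overline{\Theta(z)}$ begins with $x_j$ for some variable $z$ of $\w s$. There are at most $k$ breaks. If $j$ is not a break, then $x_j$ is immediately preceded by $x_{j-1}$ in $\overline{\Theta(z_j)}$. So $\overline{\w w}$ contains $m$ copies of $x_{j-1}x_j$, and these account for all occurrences of $x_{j-1}$.

Since $n-1>k$, there is an $i$ with $0<i<n$ such that no break is congruent to $i$ modulo $n$. Take the first edge $y_j$ of $\overline{\w w}$ with $j\equiv i\pmod n$. The walk starts at $0$, so $y_j$ is preceded by an edge ending at $j$. This edge is not $y_{j-n}$, by the choice of $y_j$. It is not $x_{j-1}$ either, because $x_{j-1}$ is always followed by $x_j$. This contradiction shows that $\w w'\in\cal C$.
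\end{proof}

Since $\widehat{\w u}_m\in\cal C$ and $\widehat{\w u}_{m+\omega}\notin\cal C$, the proposition follows from Claims \ref{holds} and \ref{closed} and Fact \ref{test}.
\end{proof}

\begin{theorem}\label{main}
If a finite semigroup $T$ is finitely based, then $T\in\DS$ or all local submonoids of $T$ are completely regular. Equivalently, the semigroup $B_2\times S(\{a\})$ is SNFB.
\end{theorem}

\begin{proof}
Suppose that both alternatives fail. Then $B_2\in\var T$ by Fact \ref{DS}, and $T$ has local index greater than one. So $T$ is NFB by Proposition \ref{noncomm} or Proposition \ref{comm}. The two formulations are equivalent by Facts \ref{Sa} and \ref{DS}.
\end{proof}

Each letter occurring in $W$ is an element of index greater than one in $S(W)$. So the alternation found in \cite{OS} is impossible when the fixed factor lies outside $\DS$.

\begin{cor}
If $S$ is a finite semigroup outside $\DS$ and $W$ is a finite set of words containing a non-empty word, then $S\times S(W)$ is SNFB.
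\end{cor}

\section{Some semigroups that are not strongly non-finitely based}

The first lemma is needed only for Proposition \ref{fb}.

\begin{lemma}\label{restr}
Let $M$ be a finite orthodox completely regular monoid with nilpotent subgroups. Then $M$ lies in a monoid variety $\vv$ such that:

(i) $\vv$ is generated by a finite orthodox completely regular monoid and contains the two-element semilattice;

(ii) for some $r$, every identity that fails in $\vv$ has a restriction to at most $r$ variables that fails in $\vv$.
\end{lemma}

\begin{proof}
Let $G$ be the direct product of the maximal subgroups of $M$. Let $d$ be its exponent and let $c\ge1$ bound its nilpotency class. A law holds in $G$ as soon as all its restrictions to at most $c$ variables do; see \cite[Chapter 3]{N}.

For possibly empty words, write $\w u\equiv_0\w v$ if they contain the same variables and $G\models\w u\approx\w v$. Write $\w u\equiv_{h+1}\w v$ if $\w u\equiv_0\w v$ and, for every variable $x$ of $\w u$:

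$\bullet$ the prefixes of $\w u$ and $\w v$ before the first occurrence of $x$ are $\equiv_h$-related;

$\bullet$ the suffixes of $\w u$ and $\w v$ after the last occurrence of $x$ are $\equiv_h$-related.

By induction, $\equiv_{h+1}$ is contained in $\equiv_h$, and each $\equiv_h$ is a fully invariant congruence on the free monoid. Indeed, let $\w u\equiv_{h+1}\w v$. The first occurrences of variables come in the same order in the two words. So the prefixes before the first occurrence of a variable in $\w A\Theta(\w u)\w B$ and $\w A\Theta(\w v)\w B$ either coincide or have the form $\w A\Theta(\w u')\w C$ and $\w A\Theta(\w v')\w C$ with $\w u'\equiv_h\w v'$. Suffixes are treated dually.

Let $\vv_h$ be the variety defined by $\equiv_h$. Over a finite alphabet, $\equiv_h$ has finitely many classes. If $\w u\not\equiv_h\w v$, then the restrictions of these words to some set of at most $c+h$ variables are not $\equiv_h$-related, because each level of the definition adds one variable $x$. Hence $\vv_h$ satisfies (ii) and is generated by its finite free monoid of rank $c+h$. It contains the two-element semilattice and satisfies $x\approx x^{d+1}$ and $x^dy^d\approx(x^dy^d)^2$. So it satisfies (i).

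It remains to show that $M\in\vv_{|M|}$. Recall that the $\cal J$-classes of $M$ form a semilattice and that each of them is a direct product of a rectangular band and a group. Let the {\em depth} of $s\in M$ be the maximal number of $\cal J$-classes in a chain strictly above the class of $s$. We prove by induction on $h$ that $\theta(\w u)=\theta(\w v)$ whenever $\theta$ is an assignment in $M$, $\w u\equiv_h\w v$, and $\theta(\w u)$ has depth at most $h$.

The two values lie in the same $\cal J$-class $J$. If $J$ is the group of units, they are equal because $G\models\w u\approx\w v$. Otherwise, the shortest prefix of $\w u$ with value in $J$ has the form $\w u'x$, where $x$ does not occur in $\w u'$. Let $\w v'$ be the prefix of $\w v$ before the first $x$. By induction, $\theta(\w u')=\theta(\w v')$. So both $\theta(\w u)$ and $\theta(\w v)$ are $\cal R$-related to $\theta(\w u'x)$. Dually, they are $\cal L$-related to each other.

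Thus they lie in one maximal subgroup $H$, with identity $e$ say. For $s,t\in J$ we have $st=set$. Hence $s\mapsto ese$ is a homomorphism from the submonoid $\{s\mid e\in MsM\}$ to $H$. Since $H\models\w u\approx\w v$, we get $\theta(\w u)=e\theta(\w u)e=e\theta(\w v)e=\theta(\w v)$.
\end{proof}

The construction in the next proof is the standard semidirect product with definite semigroups \cite{St,Ti}. Its finite basis is of the kind found in \cite{AAT}. We give the details because we also need the resulting variety to be finitely generated.

\begin{prop}\label{fb}
Let $S$ be a finite semigroup whose local submonoids are orthodox completely regular monoids with nilpotent subgroups. Then $S$ is not SNFB.
\end{prop}

\begin{proof}
Apply Lemma \ref{restr} to the direct product of the local submonoids of $S$, obtaining $\vv$ and $r$. By Lemma \ref{rasin}, $\vv$ has a finite identity basis $\Pi$. Put $n=|S|+1$.

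Consider the graph whose vertices are the words of length $n$ and whose edges are the words of length $n+1$, each going from its prefix to its suffix. Each argument below involves only a finite part of this graph. A word $\w u$ of length at least $n$ determines, and is determined by, the walk $\Phi(\w u)$ formed by its successive subwords of length $n+1$.

Write $\w u\sim\w v$ if $\w u=\w v$, or if $\Phi(\w u)$ and $\Phi(\w v)$ are defined, are coterminal, and form an identity of $\vv$. Clearly $\sim$ is a congruence. It is also fully invariant. Indeed, for a substitution $\Theta$, the walk $\Phi(\Theta(\w u))$ consists of an initial part determined by the first $n$ letters of $\w u$, followed by the image of $\Phi(\w u)$ under a substitution of walks for edges that depends only on $\Theta$. Let $\cal W$ be the semigroup variety defined by $\sim$.

\begin{claim}
The variety $\cal W$ is generated by a finite semigroup.
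\end{claim}

\begin{proof}
Let $\w u\not\sim\w v$. Let $X$ consist of the variables among the first $n$ and the last $n$ letters of these words. If $\Phi(\w u)$ and $\Phi(\w v)$ are defined and coterminal, choose at most $r$ edges such that the restriction of $\Phi(\w u)\approx\Phi(\w v)$ to them fails in $\vv$. Add the letters of these edges to $X$.

Now replace all variables outside $X$ by one new variable. This preserves the lengths of the words, their first and last $n$ letters, and the restrictions of the walks to the chosen edges. So the new words are not $\sim$-related. Hence $\cal W$ is generated by its free semigroup of rank $4n+r(n+1)+1$. This semigroup is finite because $\vv$ is locally finite.
\end{proof}

Let $\Sigma$ consist of the identities
\begin{equation}\label{basis}
\w z\,\w p(\w a_1,\dots,\w a_j)\approx\w z\,\w q(\w a_1,\dots,\w a_j),
\end{equation}
where $\w p\approx\w q$ belongs to $\Pi$, the word $\w z$ has length $n$, and each $\w a_i$ is a possibly empty word of length at most $n+1$ such that $\w z\w a_i$ ends with $\w z$. Up to renaming variables, $\Sigma$ is finite.

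\begin{claim}
The set $\Sigma$ is an identity basis of $\cal W$.
\end{claim}

\begin{proof}
The closed walks at $\w z$ are exactly the walks $\Phi(\w z\w a)$ for which $\w z\w a$ ends with $\w z$. So $\cal W$ satisfies $\Sigma$. By Lemma \ref{local}, every identity of $\cal W$ follows from identities of the form (\ref{basis}) with no bound on the lengths of the $\w a_i$. If $\w a_i$ is longer than $n$, then $\w a_i=\w b_i\w z$ with $\w b_i$ non-empty. Replacing each such $\w b_i$ by a new variable shows that the identity is a substitution instance of a member of $\Sigma$.
\end{proof}

It remains to verify (\ref{basis}) in $S$. Fix an assignment $\theta$. Two non-empty prefixes of $\w z$ have the same value. So $\w z=\w z'\w z''$, where $\theta(\w z')f=\theta(\w z')$ for some idempotent $f$. Define $\w c_i$ by $\w z''\w a_i=\w c_i\w z''$. Then
\[
\w z\w a_{i_1}\dots\w a_{i_l}=\w z'\w c_{i_1}\dots\w c_{i_l}\w z'',
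\]
and each prefix $\w z'\w c_{i_1}\dots\w c_{i_h}$ ends with $\w z'$. We may therefore insert $f$ after each of these prefixes without changing the value. Put $s_i=f\theta(\w c_i)f$, where $s_i=f$ if $\w c_i$ is empty. The two sides of (\ref{basis}) have the values
\[
\theta(\w z')\,\w p(s_1,\dots,s_j)\,\theta(\w z'')\quad\hbox{and}\quad\theta(\w z')\,\w q(s_1,\dots,s_j)\,\theta(\w z'').
\]
They are equal because $fSf\in\vv$. Thus $S\in\cal W$.
\end{proof}

\begin{theorem}\label{char}
Let $S$ be a finite semigroup outside $\DS$. Suppose that the subgroups of $S$ are nilpotent and that each completely regular local submonoid of $S$ is orthodox. Then the following are equivalent:

(i) $S$ is SNFB;

(ii) $S(\{a\})\in\var S$;

(iii) some local submonoid of $S$ is not completely regular.

In particular, a finite aperiodic semigroup $S\notin\DS$ is SNFB if and only if $(ese)^2\ne ese$ for some $s\in S$ and some idempotent $e\in S$.
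\end{theorem}

\begin{proof}
Conditions (ii) and (iii) are equivalent by Fact \ref{Sa}. Fact \ref{DS} and Theorem \ref{main} give (ii) $\rightarrow$ (i), and Proposition \ref{fb} gives (i) $\rightarrow$ (iii). The last statement follows because an aperiodic completely regular monoid consists of idempotents.
\end{proof}

\section{Two small strongly non-finitely based semigroups}

Let $A_2$ be the five-element Rees matrix semigroup over the trivial group with sandwich matrix $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. It is well known that $\var A_2$ contains every Rees matrix semigroup with zero over the trivial group.

\begin{theorem}\label{seven}
The least order of an SNFB semigroup which is not INFB is seven.
\end{theorem}

\begin{proof}
Take the union of $B_2$ and $S(\{a\})$ with their zeros identified, and let all products of elements from different parts be zero. This seven-element semigroup is SNFB by Theorem \ref{main}. Its local submonoids have at most three elements, and all semigroups of order at most five are FB \cite{Tr}. By Lemma \ref{sapir}, it is not INFB.

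By \cite{LLZ,LZ}, the only NFB semigroups of order six are $B_2^1$, $A_2^1$, $A_2^g$ and
\[
L=\langle a,b\mid a^2=a,\ b^2=b,\ aba=0\rangle .
\]
Here $A_2^g=A_2\cup\{g\}$, where $g^2=0$ and $gs=sg=g$ for all $s\in A_2$. The first two are INFB because their varieties contain $B_2^1$. The local submonoids of $A_2^g$ are commutative and completely regular, so $A_2^g$ is not SNFB by Proposition \ref{fb}.

Let $J_3$ be the set of identities whose two sides have the same scattered subwords of length at most three. This is the equational theory of a finite monoid \cite{Vref}, and it has a finite basis (\cite{BS}; see also \cite[Section 7]{OS}). A word in $a,b$ is zero in $L$ exactly when $aba$ is a scattered subword of it. Otherwise its value depends only on which of $a,b,ab,ba$ are scattered subwords. Since $J_3$ is closed under substitutions, $L$ satisfies $J_3$. So $L$ is not SNFB.
\end{proof}

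Finally, we show that the nilpotency assumption in Proposition \ref{fb} and Theorem \ref{char} cannot be dropped. Let $G$ be the symmetric group of degree three, with a transposition $\tau$ and a $3$-cycle $\gamma$. Let $Q$ be the $37$-element Rees matrix semigroup
\[
Q={\cal M}^0\left(\{0,1,2\},\,G,\,\{0,1\};\begin{pmatrix}1&1&1\\1&\tau&0\end{pmatrix}\right).
\]
Its non-trivial local submonoids are groups with zero. By Lemmas \ref{sapir} and \ref{rasin}, $Q$ is not INFB. The proof below uses graph colourings, which were applied to varieties of semigroups in \cite{JM}.

\begin{theorem}
The completely $0$-simple semigroup $Q$ is SNFB.
\end{theorem}

\begin{proof}
Suppose that $Q\in\var T$, where $T$ is finite and has a basis of identities in at most $k$ variables each. Choose $\omega$ divisible by $6$. By \cite{Er}, there is an undirected graph $(V,E)$ with girth greater than $k$ and chromatic number greater than $|T|$. Put
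\[
B={\cal M}^0(E\cup\{*\},G,V;(p_{vi})),
\]
where $p_{v*}=1$ for all $v$. For $\varepsilon\in E$, the entry $p_{v\varepsilon}$ is $1$ at one end of $\varepsilon$, is $\tau$ at the other end, and is $0$ elsewhere.

\begin{claim}
$B\in\var T$.
\end{claim}

\begin{proof}
Any $k$ elements of $B$ lie in the subsemigroup $B'$ obtained by restricting the third coordinate to a set $V'$ of at most $k$ vertices. It suffices to show that $B'\in\var Q$.

The set $V'$ induces a forest, so it has a proper colouring $\chi:V'\to\{0,1\}$. Put $\iota(*)=0$ and $\iota(\varepsilon)=1$ for $\varepsilon\in E$. Since $\chi$ is proper, we can choose $c_i\in\{1,\tau\}$ so that $p_{vi}=\tau^{\chi(v)\iota(i)}c_i$ whenever $v\in V'$ and $p_{vi}\ne0$. Define
\[
\varphi(i,g,v)=(\iota(i),c_ig,\chi(v))\in Q.
\]
Then $\varphi(st)=\varphi(s)\varphi(t)$ whenever $st\ne0$.

Let $\psi:B'\to C$ be the homomorphism onto a Rees matrix semigroup over the trivial group that forgets the group coordinate. Then $C\in\var A_2\subseteq\var Q$. The pairs $(\varphi(s),\psi(s))$ with $s\ne0$ are distinct. Together with $Q\times\{0\}$ they form a subsemigroup of $Q\times C$, whose Rees quotient by $Q\times\{0\}$ is isomorphic to $B'$.
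\end{proof}

We now find an identity of $T$ that fails in $B$. Take variables $z$, $x_v$ $(v\in V)$ and $y_\varepsilon$ $(\varepsilon\in E)$. Let $F$ be the semigroup of words generated by $z$ and by all $x_vy_\varepsilon$ such that $v$ is an end of $\varepsilon$. For each of the finitely many assignments $\theta$ of these variables in $T$, choose a word of $F$ whose value lies in the minimal ideal of $\theta(F)$. Let $\w e$ be the $\omega$th power of the product of the chosen words. Then, for every $\theta$, the set $\theta(\w eF\w e)$ is a group with identity $\theta(\w e)$.

For an edge $\varepsilon=\{u,v\}$ put
\[
\w c_\varepsilon=(\w ex_uy_\varepsilon\w e)^{\omega-1}(\w ex_vy_\varepsilon\w e).
\]
List the edges as $\varepsilon_1,\dots,\varepsilon_N$ and form the iterated commutators
\[
\w w_0=\w ez\w e,\qquad \w w_j=\w w_{j-1}^{\omega-1}\,\w c_{\varepsilon_j}^{\omega-1}\,\w w_{j-1}\,\w c_{\varepsilon_j}.
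\]
Every assignment $\theta$ in $T$ has $\theta(x_u)=\theta(x_v)$ for some edge $\varepsilon=\{u,v\}$, and then $\theta(\w c_\varepsilon)=\theta(\w e)$. Hence $T\models\w w_N\approx\w e$.

In $B$, fix $o\in V$ and assign $(*,\gamma,o)$ to $z$, $(*,1,v)$ to $x_v$, and $(\varepsilon,1,o)$ to $y_\varepsilon$. All words of $F$ take values in the subgroup $\{*\}\times G\times\{o\}$, which we identify with $G$. The word $\w e$ has value $1$, each $\w c_\varepsilon$ has value $\tau$, and $\w w_0$ has value $\gamma$. Since $\gamma^{-1}\tau^{-1}\gamma\tau=\gamma$, the word $\w w_N$ has value $\gamma\ne1$. This contradicts $B\in\var T$.
\end{proof}

\end{document}
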